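\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\VN}{\operatorname{VN}}
\newcommand{\PM}{\operatorname{PM}}
\newcommand{\PF}{\operatorname{PF}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\hG}{\hat{\Gamma}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{example}{Example}
\newenvironment{items}{\begin{enumerate}[\rm (i)]}{\end{enumerate}}

\title{The weighted Leptin--Herz theorem for measurable weights}
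\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\"Oztop, Runde, and Spronk proved that a locally compact group $G$ is amenable if and only if its Beurling--Fig\`a-Talamanca--Herz algebras $A_p(G,\omega)$ have bounded approximate identities. Their weights are subject to a continuity hypothesis. We determine what happens without it. For each weight, we find the least possible bound of an approximate identity. For metrizable $G$, all the algebras $A_p(G,\omega)$ have bounded approximate identities if and only if $G$ is amenable and its trivial representation arises from the regular one through finitely many products of commuting representations. For Lie groups and for almost connected groups, and for each single $p\in(1,\infty)$, the condition is that $G$ be amenable with compact-by-nilpotent identity component. On the $ax+b$ group, there is a Beurling--Fourier algebra with no approximate identity at all; its construction answers a question of Giselsson and Turowska.
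\end{abstract}

{\small
\noindent\textit{Keywords}: amenable group; Beurling--Fig\`a-Talamanca--Herz algebra; Beurling--Fourier algebra; bounded approximate identity; Leptin's theorem; Mautner phenomenon; Steinhaus' theorem.

\medskip
\noindent 2020 \textit{Mathematics Subject Classification}: Primary 43A15; Secondary 22D10, 22D25, 43A07, 43A30, 46J10.}

\section*{Introduction}

The Beurling algebra $L^1(G,\omega)$ of a weight $\omega$ on a locally compact group $G$ always has a bounded approximate identity. It also stays the same if the measurable function $\omega$ is replaced by a suitable continuous weight (\cite[Section 3.7]{RSt}). Behind both facts lies the local boundedness of measurable submultiplicative functions. This in turn comes from Steinhaus' theorem that the product of two sets of positive measure has interior points.

On the dual side, H.\ Leptin (\cite{Lep}) and C.\ Herz (\cite{Her2}) showed that the Fourier algebra $A(G)$ and the Fig\`a-Talamanca--Herz algebras $A_p(G)$ have bounded approximate identities precisely when $G$ is amenable. S.\ \"Oztop, V.\ Runde, and N.\ Spronk introduced the weighted algebras $A_p(G,\omega)$ and proved the same for them (\cite[Theorem 4.6]{ORS}). They require the inverse of the weight to be a multiplier of the algebra $\PF_p(G)$ of $p$-pseudofunctions that generates norm dense one-sided ideals. For abelian $G$ and $p=2$, this says that the inverse is continuous and nowhere zero on $\hat G$. The recent version of the theorem for $p=2$ in \cite[Proposition 8.1]{AGST} retains this hypothesis.

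No such hypothesis is made in the work of H.\ H.\ Lee and E.\ Samei (\cite{LS}), in \cite{GLLST}, or in the work of O.\ Giselsson and L.\ Turowska (\cite{GT}). There, the inverse of a weight is merely an element of the group von Neumann algebra, i.e., it is ``measurable''. One would like to know if the weighted Leptin--Herz theorem holds in this generality. We show that the answer depends on the group:
\begin{itemize}
\item for an arbitrary measurable weight, $A_p(G,\omega)$ has a bounded approximate identity if and only if a certain number, the value of $\omega^{-1}$ at the trivial representation, is non-zero, and the reciprocal of this number is the optimal bound;
\item for all $p$, the continuity hypothesis can be dropped if $G$ is what we call a \emph{Steinhaus group}; this covers all [IN]-groups and all nilpotent groups;
\item it cannot be dropped for any other amenable, metrizable group;
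\item a Lie group or an almost connected group that is amenable is a Steinhaus group if and only if its identity component is compact-by-nilpotent, and otherwise there are counterexamples for every $p$;
\item on the $ax+b$ group, there is a Beurling--Fourier algebra in which the products do not span a dense subspace, which yields a negative answer to \cite[Question 6.2(i)]{GT}.
\end{itemize}

The main idea is to evaluate the inverse of a weight in every unitary representation of $G$. Submultiplicativity persists for products of \emph{commuting} representations. Hence, the weight is finite at the trivial representation whenever the latter can be reached from the regular representation by such products. If it cannot be reached, a separation argument produces a weight that is infinite there.

\section{Measurable weight inverses}

Let $G$ be a locally compact group, let $p,q\in(1,\infty)$ be conjugate exponents, and let $\lambda_p$ be the left regular representation of $G$, and of the measure algebra $M(G)$, on $L^p(G)$. The norm closure and the weak$^\ast$ closure of $\lambda_p(L^1(G))$ are denoted by $\PF_p(G)$ and $\PM_p(G)$. We put $\lambda:=\lambda_2$ and $\VN(G):=\PM_2(G)$. Bilinear pairings are written $\langle\cdot,\cdot\rangle$ and inner products $\langle\cdot|\cdot\rangle$. The transpose of an operator $x$ is $x^t$.

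For $\xi\in L^p(G)$ and $\eta\in L^q(G)$, let $[\xi,\eta](g):=\langle\lambda_p(g)\xi,\eta\rangle$. The predual $A_p(G)$ of $\PM_p(G)$ consists of the absolutely convergent sums of such functions, with the quotient norm. It is a left $\PM_p(G)$-module through $x[\xi,\eta]=[x\xi,\eta]$. For $\boldsymbol\xi\in L^p(G\times G)$ and $\boldsymbol\eta\in L^q(G\times G)$, set
\[
 [\boldsymbol\xi,\boldsymbol\eta]:=\int_G[\boldsymbol\xi(\cdot,h),\boldsymbol\eta(\cdot,h)]\,dh\in A_p(G).
\]
This function has norm at most $\|\boldsymbol\xi\|_p\|\boldsymbol\eta\|_q$, and $\langle x,[\boldsymbol\xi,\boldsymbol\eta]\rangle=\langle(x\otimes1)\boldsymbol\xi,\boldsymbol\eta\rangle$ for $x\in\PM_p(G)$.

The formula $(W\boldsymbol\xi)(g,h):=\boldsymbol\xi(g,gh)$ defines invertible isometries of $L^p(G\times G)$ and $L^q(G\times G)$ that preserve the pairing. The co-multiplication
\[
 \hG:\PM_p(G)\to\PM_p(G\times G),\qquad x\mapsto W^{-1}(x\otimes1)W
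\]
is a weak$^\ast$ continuous homomorphism with $\hG\lambda_p(g)=\lambda_p(g)\otimes\lambda_p(g)$.

\begin{definition}\label{def}
A \emph{measurable weight inverse} is an element $w=\omega^{-1}$ of $\PM_p(G)$ with $\|w\|\le1$ such that:
\begin{enumerate}[\rm (a)]
\item $\PM_p(G)w$ and $w\PM_p(G)$ are weak$^\ast$ dense in $\PM_p(G)$;
\item $w\otimes w=(\hG w)\Omega$ for some $\Omega\in\PM_p(G\times G)$ with $\|\Omega\|\le1$.
\end{enumerate}
We put $A_p(G,\omega):=wA_p(G)$ and $\|wf\|_\omega:=\|f\|_{A_p(G)}$.
\end{definition}

\begin{remarks}
\begin{enumerate}
\item The weight inverses of \cite[Definition 3.1]{ORS} are those $w$ that lie in the multiplier algebra $\mathcal M(\PF_p(G))$ and for which $\PF_p(G)w$ and $w\PF_p(G)$ are norm dense in $\PF_p(G)$. We call these \emph{continuous}.
\item For $p=2$, Definition \ref{def} is the one in \cite[Section 2]{GT}. Indeed, (a) then means that $w$ and $w^\ast$ are injective, and (b) is equivalent to
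\begin{equation}\label{T}
 T\otimes T\le\hG T,\qquad\text{where } T:=ww^\ast .
\end{equation}
This follows from Douglas' lemma (\cite{Dou}): if $a,b$ belong to a von Neumann algebra and $aa^\ast\le bb^\ast$, then $a=bu$ for a contraction $u$ in that algebra.
\item If $w$ satisfies (a) and (b) without the two norm restrictions, then $\varepsilon w$ is a measurable weight inverse for small $\varepsilon>0$, with $\varepsilon\Omega$ in place of $\Omega$.
\end{enumerate}
\end{remarks}

By (a), the map $f\mapsto wf$ on $A_p(G)$ is injective with dense range. Also, $w$ is injective on $L^p(G)$, so that $w^t$ has dense range in $L^q(G)$. From (b), we obtain $(\lambda_p(g)w)\otimes(\lambda_p(g)w)=W^{-1}(\lambda_p(g)w\otimes1)W\Omega$ for $g\in G$, that is,
\begin{equation}\label{prod}
 (w[\xi,\eta])\,(w[\xi',\eta'])=w\,[W\Omega(\xi\otimes\xi'),W(\eta\otimes\eta')].
\end{equation}
Thus, just as in \cite[Theorem 3.2]{ORS}, $A_p(G,\omega)$ is a Banach algebra under pointwise multiplication. It embeds contractively and densely into $A_p(G)$, and hence into $\mathcal C_0(G)$.

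\section{The optimal bound for an approximate identity}

A measurable weight inverse has no value at the trivial representation in the literal sense. The following is a substitute.

\begin{definition}
For $w\in\PM_p(G)$, let
\[
 \nu(w):=\inf\{\|\lambda_p(\mu)w\|:\mu\in M(G),\ \mu(G)=1\}.
\]
We call $w$ \emph{singular} if $\nu(w)=0$.
\end{definition}

The use of $W$ in the next proof follows \cite[Section 4]{ORS}. The argument there needs almost invariant vectors to be approximate eigenvectors of $w$, which we have to do without.

\begin{theorem}\label{bound}
Let $G$ be a locally compact group, and let $w=\omega^{-1}\in\PM_p(G)$ be a measurable weight inverse. Then $A_p(G,\omega)$ has a bounded approximate identity if and only if $\nu(w)>0$. In this case, $G$ is amenable, and there is an approximate identity bounded by $1/\nu(w)$, but none with a smaller bound.
\end{theorem}

\begin{proof}
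Let $(wf_\alpha)_\alpha$ be an approximate identity bounded by $C$. It is then a bounded approximate identity for $\mathcal C_0(G)$. For $\mu\in M(G)$, we therefore have
\[
 |\mu(G)|=\lim_\alpha|\langle\lambda_p(\mu)w,f_\alpha\rangle|\le C\|\lambda_p(\mu)w\|,
\]
so that $C\nu(w)\ge1$.

Conversely, suppose that $\nu:=\nu(w)>0$. If $\mu$ is a probability measure, then $\nu\le\|\lambda_p(\mu)\|^n$ for all $n$, and so $\|\lambda_p(\mu)\|=1$. This characterizes amenability (\cite[Chapter 8]{RSt}). By Reiter's property $(P_1)$, there is a net of probability densities $h_\alpha$ such that $\|h_\alpha\ast\delta_g-h_\alpha\|_1\to0$ uniformly for $g$ in compact sets. We may suppose that the net comes with numbers $0<\varepsilon_\alpha\to0$.

Since $\|\lambda_p(h_\alpha)w\|\ge\nu$, there are $\xi_\alpha\in L^p(G)$ and $\zeta_\alpha\in L^q(G)$ with
\[
 \|\xi_\alpha\|_p\le(1+\varepsilon_\alpha)/\nu,\qquad\|\zeta_\alpha\|_q=1,\qquad\langle\lambda_p(h_\alpha)w\xi_\alpha,\zeta_\alpha\rangle=1 .
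\]
Put $\eta_\alpha:=\lambda_p(h_\alpha)^t\zeta_\alpha$ and $e_\alpha:=w[\xi_\alpha,\eta_\alpha]$. Then $\langle w\xi_\alpha,\eta_\alpha\rangle=1$ and $\|e_\alpha\|_\omega\le(1+\varepsilon_\alpha)/\nu$. Moreover, $\|\lambda_q(g)\eta_\alpha-\eta_\alpha\|_q\to0$ uniformly on compact sets, whence
\begin{equation}\label{Winv}
 \|W^{\pm1}(\eta\otimes\eta_\alpha)-\eta\otimes\eta_\alpha\|_q\to0\qquad(\eta\in L^q(G)).
\end{equation}

Fix $\xi\in L^p(G)$ and $\eta\in L^q(G)$, and consider the bounded net
\[
 \theta_\alpha:=\int_G(W\Omega(\xi\otimes\xi_\alpha))(\cdot,h)\,\eta_\alpha(h)\,dh
\]
in $L^p(G)$. By (\ref{prod}) and (\ref{Winv}), we have $\|(w[\xi,\eta])e_\alpha-w[\theta_\alpha,\eta]\|_\omega\to0$. Since $(w\otimes1)W\Omega=W(w\otimes w)$, another application of (\ref{Winv}) yields
\[
 \langle\theta_\alpha,w^t\zeta\rangle=\langle w\xi\otimes w\xi_\alpha,W^{-1}(\zeta\otimes\eta_\alpha)\rangle\to\langle\xi,w^t\zeta\rangle\qquad(\zeta\in L^q(G)).
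\]
As $w^t$ has dense range, $\theta_\alpha\to\xi$ weakly. Hence, $(w[\xi,\eta])e_\alpha\to w[\xi,\eta]$ weakly in $A_p(G,\omega)$. It follows that $(e_\alpha/(1+\varepsilon_\alpha))_\alpha$ is a weak approximate identity bounded by $1/\nu$. Its convex hull contains an approximate identity (\cite[Proposition 11.4]{BD} and its proof).
\end{proof}

\begin{remark}
Let $G$ be amenable. By \cite[Lemma 4.2]{ORS}, the augmentation character extends to a character $1$ of $\mathcal M(\PF_p(G))$. We claim that
\begin{equation}\label{mult}
 \nu(w)=|\langle w,1\rangle|\qquad(w\in\mathcal M(\PF_p(G))).
\end{equation}
The inequality ``$\ge$'' holds because characters are contractive. For the converse, take $f,f'\in L^1(G)$ with $\int f=1$ and $\|\lambda_p(f)w-\lambda_p(f')\|<\varepsilon$. With $h_\alpha$ as above,
\[
 \nu(w)\le\|\lambda_p(h_\alpha\ast f)w\|\le\|h_\alpha\ast f'\|_1+\varepsilon\to\Bigl|\int f'\Bigr|+\varepsilon\le|\langle w,1\rangle|+2\varepsilon .
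\]
If $\PF_p(G)w$ is norm dense in $\PF_p(G)$, then $\langle w,1\rangle\neq0$. Theorem \ref{bound} thus contains \cite[Theorem 4.6]{ORS}, and it shows that the bound $|\langle w,1\rangle|^{-1}$ implicit in \cite[Proposition 4.5]{ORS} is optimal.
\end{remark}

\section{Steinhaus groups}

By a representation of $G$, we now mean a strongly continuous unitary one. Two representations $\pi$ and $\sigma$ on the same Hilbert space \emph{commute} if $\pi(g)\sigma(h)=\sigma(h)\pi(g)$ for all $g,h\in G$. In this case, $\pi\sigma:g\mapsto\pi(g)\sigma(g)$ is again a representation.

\begin{definition}
Let $\cR_0(G)$ be the class of representations contained, up to equivalence, in a multiple of $\lambda$. Let $\cR_{k+1}(G)$ be the class of those contained in $\pi\sigma$ for some commuting $\pi,\sigma\in\cR_k(G)$. We call $G$ a \emph{Steinhaus group} if the trivial representation belongs to $\cR_k(G)$ for some $k$.
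\end{definition}

Each $\cR_k(G)$ is closed under subrepresentations and direct sums. By Zorn's lemma and the polar decomposition of intertwiners, a representation therefore lies in $\cR_k(G)$ as soon as its subrepresentations from $\cR_k(G)$ span a dense subspace. Since $\lambda\otimes\lambda$ is a multiple of $\lambda$, we have $\cR_0(G)\subset\cR_1(G)$, and thus $\cR_k(G)\subset\cR_{k+1}(G)$ for all $k$.

\begin{proposition}\label{perm}
A locally compact group $G$ is a Steinhaus group in each of the following cases:
\begin{items}
\item $G$ is an {\rm[IN]}-group, i.e., it has a compact neighborhood of $e$ that is invariant under conjugation;
\item $G/N$ is a Steinhaus group, where $N$ is a compact normal or a closed central subgroup;
\item $G$ has an open normal subgroup $N$ that is a Steinhaus group.
\end{items}
\end{proposition}

\begin{proof}
(i) The group is unimodular. The right regular representation $\rho$ is equivalent to $\lambda$ and commutes with it, and $\lambda\rho$ fixes the indicator function of the given neighborhood.

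For the other cases, note that $\lambda_{G/N}\in\cR_j(G)$ implies $\cR_k(G/N)\subset\cR_{j+k}(G)$, where $\lambda_{G/N}$ is the regular representation of $G/N$.

(ii) If $N$ is compact, then $\lambda_{G/N}\in\cR_0(G)$. If $N$ is central, let $Q$ be the quotient of $G\times G$ by $\{(n,n):n\in N\}$. The images of $G\times\{e\}$, of $\{e\}\times G$, and of the diagonal are closed subgroups of $Q$, isomorphic to $G$, $G$, and $G/N$, respectively. The restriction of $\lambda_Q$ to a closed subgroup is quasi-equivalent to the regular representation of that subgroup (\cite{Her2}). Hence, $\lambda_{G/N}\in\cR_1(G)$.

(iii) We claim that induction from $N$ to $G$ maps $\cR_k(N)$ into $\cR_k(G)$. This is clear for $k=0$. Let $\pi,\sigma\in\cR_k(N)$ commute, and induce $(g,h)\mapsto\pi(g)\sigma(h)$ from $N\times N$ to $G\times G$. The restrictions of the result to the two factors are multiples of $\Ind\pi$ and $\Ind\sigma$, and its restriction to the diagonal contains $\Ind(\pi\sigma)$. This proves the claim. Consequently, $\lambda_{G/N}=\Ind1$ lies in some $\cR_j(G)$, and (i) applies to the discrete group $G/N$.
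\end{proof}

We write $G_0$ for the identity component of $G$. A group is \emph{compact-by-nilpotent} if its quotient by some compact normal subgroup is nilpotent. The term \emph{compact-by-Lie} is defined likewise, where Lie groups may have any number of components. Almost connected groups are compact-by-Lie (\cite[Section 4.6]{MZ}).

\begin{corollary}\label{cor}
The following are Steinhaus groups: nilpotent groups, groups with a compact open subgroup that is subnormal through a chain of open subgroups, and compact-by-Lie groups $G$ for which $G_0$ is compact-by-nilpotent.
\end{corollary}

\begin{proof}
For the first two classes, apply Proposition \ref{perm} repeatedly. For the third, let $K$ be compact and normal with $G/K$ a Lie group. Then $(G/K)_0=G_0K/K$ is open and normal in $G/K$, and it is compact-by-nilpotent.
\end{proof}

\begin{example}
Let $\ell$ be a prime. By Proposition \ref{perm}, $\mathbb Q_\ell\rtimes\mathbb Z$ is a Steinhaus group. The metabelian group $G=\mathbb Q_\ell\rtimes\mathbb Z_\ell^\times$ is not. To see this, let $\pi$ and $\sigma$ commute, and let $\xi$ be fixed by $(\pi\sigma)(\mathbb Q_\ell)$. Then $d(g):=\|\pi(g)\xi-\xi\|$ is invariant under conjugation by $\mathbb Q_\ell$, so that $d(nan^{-1}a^{-1})\le2d(a)$ for $n\in\mathbb Q_\ell$ and $a\in\mathbb Z_\ell^\times$. For each fixed $a\ne1$, these commutators exhaust $\mathbb Q_\ell$. Letting $a\to1$, we see that $\pi(\mathbb Q_\ell)$ fixes $\xi$. By induction, no member of any $\cR_k(G)$ has a non-zero $\mathbb Q_\ell$-fixed vector.
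\end{example}

The next lemma takes the place of Steinhaus' theorem. It relies on the familiar device of extending elements of $\VN(G)$ to other representations by means of a bounded approximate identity for $A(G)$.

\begin{lemma}\label{ext}
Let $G$ be amenable, let $w\in\VN(G)$ be a measurable weight inverse, and let $T:=ww^\ast$. Then one can assign a positive operator $T_\pi\in\pi(G)''$ to each representation $\pi$ of $G$ in such a way that:
\begin{items}
\item $uT_\pi=T_\sigma u$ whenever $u$ intertwines $\pi$ with $\sigma$;
\item $T_\lambda=T$;
\item $T_{\pi\sigma}\ge T_\pi T_\sigma$ whenever $\pi$ and $\sigma$ commute;
\item $T_1\le\nu(w)^2$, where $1$ is the trivial representation.
\end{items}
\end{lemma}

\begin{proof}
Put $\pi_{\xi,\eta}:=\langle\pi(\cdot)\xi|\eta\rangle$. Let $(\xi_\alpha)_\alpha$ be a net of non-negative unit vectors in $L^2(G)$ with $\|\lambda(g)\xi_\alpha-\xi_\alpha\|_2\to0$ uniformly on compact sets. The positive definite functions $e_\alpha:=\lambda_{\xi_\alpha,\xi_\alpha}$ form a bounded approximate identity for $A(G)$, as one sees from (\ref{prod}) with $w=1$ and $\Omega=1$. Since $A(G)$ is an ideal in the Fourier--Stieltjes algebra (\cite{Eym}), the formula
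\[
 \langle\Theta^\alpha_\pi(x)\xi|\eta\rangle:=\langle x,\pi_{\xi,\eta}\,e_\alpha\rangle\qquad(x\in\VN(G))
\]
defines a normal, positive contraction $\Theta_\pi^\alpha$ with $\Theta^\alpha_\pi(\lambda(g))=e_\alpha(g)\pi(g)$. Fix an ultrafilter refining the order filter of the index set, and let $T_\pi$ be the weak limit of $\Theta^\alpha_\pi(T)$ along it.

If $u$ intertwines $\pi$ with $\sigma$, then $\sigma_{u\xi,\eta}=\pi_{\xi,u^\ast\eta}$. This gives (i), and in particular $T_\pi\in\pi(G)''$. Assertion (ii) holds because $(e_\alpha)_\alpha$ is an approximate identity.

For (iii), fix a vector $\xi$. The function
\[
 \Phi(g,h):=\langle\pi(g)\sigma(h)\xi|\xi\rangle\,e_\alpha(g)e_\beta(h)
\]
is a positive definite element of $A(G\times G)$. We have $\langle x\otimes y,\Phi\rangle=\langle\Theta_\pi^\alpha(x)\Theta_\sigma^\beta(y)\xi|\xi\rangle$ for $x,y\in\lambda(G)$, and hence, by separate normality, for all $x,y\in\VN(G)$. Thus, (\ref{T}) yields
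\[
 \langle\Theta_\pi^\alpha(T)\Theta_\sigma^\beta(T)\xi|\xi\rangle\le\langle\hG T,\Phi\rangle=\langle T,(\pi\sigma)_{\xi,\xi}\,e_\alpha e_\beta\rangle .
\]
Now take the limit first in $\beta$ and then in $\alpha$.

Finally, if $\mu\in M(G)$ and $\mu(G)=1$, then $\|\lambda(\mu)^\ast\xi_\alpha-\xi_\alpha\|_2\to0$. Hence,
\[
 T_1=\lim_\alpha\|w^\ast\xi_\alpha\|_2^2=\lim_\alpha\|w^\ast\lambda(\mu)^\ast\xi_\alpha\|_2^2\le\|\lambda(\mu)w\|^2,
\]
which proves (iv).
\end{proof}

\begin{theorem}\label{suff}
Let $G$ be an amenable Steinhaus group, and let $p\in(1,\infty)$. Then no measurable weight inverse in $\PM_p(G)$ is singular.
\end{theorem}

\begin{proof}
Let first $p=2$, and use the notation of Lemma \ref{ext}. By (i) and (ii), $T_\pi$ is injective for $\pi\in\cR_0(G)$. Suppose that $\pi$ and $\sigma$ commute and that $T_\pi$ and $T_\sigma$ are injective. Then $T_\pi T_\sigma$ is positive and injective, and so is $T_{\pi\sigma}$ by (iii). By (i) and induction, $T_\pi$ is injective for all $\pi\in\bigcup_k\cR_k(G)$. In particular, $0<T_1\le\nu(w)^2$.

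For general $p$, recall Herz's theorem that $A(G)\subset A_p(G)$ contractively for amenable $G$ (\cite{Her1}, \cite{Her2}). The adjoint of the inclusion is a weak$^\ast$ continuous contraction $j:\PM_p(G)\to\VN(G)$ with $j(\lambda_p(\mu))=\lambda(\mu)$ for $\mu\in M(G)$. The same applies to $G\times G$. By weak$^\ast$ continuity, these maps respect products, elementary tensors, and $\hG$. Hence, $j(w)$ satisfies Definition \ref{def}(b). It also satisfies (a), because the weak$^\ast$ closures of the two one-sided ideals it generates contain $j(1)=1$. Therefore, $\nu(w)\ge\nu(j(w))>0$.
\end{proof}

\section{Singular weight inverses through duality}

We turn to the converse of Theorem \ref{suff}. Let $\cA$ and $\cB$ be the full $C^\ast$-algebras of the groups $G$ and $G\times G$, both taken with the \emph{discrete} topology. We identify positive functionals with positive definite functions, and we write $\tau$ for the trivial character of $\cA$. The two coordinate embeddings and the diagonal embedding of $G$ induce $^\ast$-homomorphisms $\cA\to\cB$, written $a\mapsto a\otimes1$, $a\mapsto1\otimes a$, and $\Delta$. For $\phi\in\cB^\ast$, let $\phi_1:=\phi(\cdot\otimes1)$ and $\phi_2:=\phi(1\otimes\cdot)$.

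If $\cK\subset\cA^\ast_+$ is weak$^\ast$ compact and convex and contains $0$, then the same is true of
\[
 \cK':=\{\phi\circ\Delta:\phi\in\cB^\ast_+\text{ and }\phi_1+\phi_2\le\psi\text{ for some }\psi\in\cK\}.
\]
The following is a non-commutative variant of the duality for marginal problems (compare \cite{Kel}).

\begin{lemma}\label{dual}
Let $\cK$ be as above, let $\delta>0$, and let $a\in\cA$ satisfy $0\le a\le1$ and $\psi(a)<\delta$ for all $\psi\in\cK'$. Then there is $b\in\cA$ with $0\le b\le1$ such that $\psi(b)<\delta$ for all $\psi\in\cK$ and
\[
 \Delta a\le2(b\otimes1+1\otimes b).
\]
\end{lemma}

\begin{proof}
For $c\in\cA_+$, put $s(c):=\max_{\psi\in\cK}\psi(c)$. Let $C$ be the set of self-adjoint $z\in\cB$ such that $z\le c\otimes1+1\otimes c$ for some $c\in\cA_+$ with $s(c)<\delta$. This set is convex, it is open in the self-adjoint part of $\cB$, and it contains $-\cB_+$.

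Assume that $\Delta a\notin C$. Then there is a self-adjoint $\phi\in\cB^\ast$ with $\phi(\Delta a)=\delta$ and $\phi<\delta$ on $C$. It is positive, and by homogeneity, $(\phi_1+\phi_2)(c)\le s(c)$ for all $c\in\cA_+$. A self-adjoint element of $\cA$ that is bounded above on the weak$^\ast$ closed convex set $\cK-\cA^\ast_+$ must be positive. So, $\phi_1+\phi_2$ cannot be separated from this set and therefore belongs to it. Hence, $\phi\circ\Delta\in\cK'$, which contradicts $\phi(\Delta a)=\delta$.

Thus, $\Delta a\le c\otimes1+1\otimes c$ for some $c\in\cA_+$ with $s(c)<\delta$. The function $f(t):=t/(1+t)$ on $[0,\infty)$ is operator monotone and subadditive, and $t\le2f(t)$ on $[0,1]$. As $c\otimes1$ and $1\otimes c$ commute, $b:=f(c)\le c$ satisfies
\[
 \Delta a\le2f(\Delta a)\le2f(c\otimes1+1\otimes c)\le2(b\otimes1+1\otimes b).\qedhere
\]
\end{proof}

\begin{theorem}\label{nec}
Let $G$ be a metrizable locally compact group that is not a Steinhaus group. Then $\VN(G)$ contains a singular measurable weight inverse.
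\end{theorem}

\begin{proof}
Let $\xi_1,\xi_2,\ldots\in L^2(G)$ be the normalized indicator functions of a base of compact neighborhoods of $e$. Elements of $\VN(G)$ commute with right convolutions, so an element that annihilates all $\xi_m$ is zero. Put
\[
 \psi_0:=\sum_{m=1}^\infty2^{-m}\lambda_{\xi_m,\xi_m},\qquad\cK_0:=[0,1]\psi_0,\qquad\cK_{j+1}:=\cK_j'+\cK_0 .
\]
Each $\cK_j$ is weak$^\ast$ compact and convex and contains $0$ and $\psi_0$, and $\cK_j'\subset\cK_{j+1}$.

We claim that each $\psi\in\cK_j$ is continuous on $G$ and that its GNS representation $\pi_\psi$ lies in $\cR_j(G)$. This is clear for $j=0$. Suppose that it holds for $j$, and let $\phi\in\cB_+^\ast$ satisfy $\phi_1+\phi_2\le\psi\in\cK_j$. Let $\Pi$ be the GNS representation of $\phi$ with cyclic vector $\xi$, and put $\pi:=\Pi(\cdot,e)$ and $\sigma:=\Pi(e,\cdot)$. The vectors $\sigma(h)\xi$ for $h\in G$ generate the space under $\pi$, and each has the coefficient function $\phi_1\le\psi$. So, the space is spanned by copies of a subrepresentation of $\pi_\psi$. Hence, $\pi$ is continuous and lies in $\cR_j(G)$, and the same goes for $\sigma$. As $\phi\circ\Delta=(\pi\sigma)_{\xi,\xi}$, the claim follows for $j+1$.

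Fix $n\ge1$, and let $\mathcal F:=\{a\in\cA:0\le a\le1,\ \tau(a)=1\}$. For $\psi\in\cK_n$, the representation $\pi_\psi$ has no non-zero fixed vector, because $G$ is not a Steinhaus group. The element of least norm in the closed convex hull of an orbit is fixed and thus zero. Hence, $\psi(y^\ast y)$ is arbitrarily small for suitable convex combinations $y$ of elements of $G$, so that $\inf_{a\in\mathcal F}\psi(a)=0$. The pairing is bilinear, $\mathcal F$ is convex, and $\cK_n$ is compact and convex. The minimax theorem (\cite{Fan}) therefore gives $\inf_{a\in\mathcal F}\max_{\psi\in\cK_n}\psi(a)=0$.

Choose $a_n\in\mathcal F$ with $\psi(a_n)<2^{-n-1}$ for all $\psi\in\cK_n$. Lemma \ref{dual} successively yields positive contractions $a_{n-1},\ldots,a_0$ with
\[
 \psi(a_j)<2^{-n-1}\quad(\psi\in\cK_j)\qquad\text{and}\qquad\Delta a_{j+1}\le2(a_j\otimes1+1\otimes a_j).
\]
Since $\Delta a_0\le1$, the positive element $v_n:=\sum_{j=0}^n2^ja_j$ satisfies
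\[
 \psi_0(v_n)\le1,\qquad\tau(v_n)\ge2^n,\qquad\Delta v_n\le1+4(v_n\otimes1+1\otimes v_n).
\]

Having chosen $v_n$ for each $n$, we set $b_k:=4\bigl(1+\sum_{n=1}^k2^{-n}v_n\bigr)$. This sequence increases, and
\[
 \psi_0(b_k)\le8,\qquad\tau(b_k)\ge4k,\qquad\Delta b_k\le b_k\otimes b_k .
\]
Extend $\lambda$ to $\cA$, and put $T_k:=\lambda(b_k)^{-1}$. Inversion reverses the order, so $T_k\otimes T_k\le\hG T_k$, and $(T_k)_k$ decreases to some $T\in\VN(G)$ with $0\le T\le1$ and $T\otimes T\le\hG T$. If $T\zeta=0$, then
\[
 |\langle\zeta|\xi_m\rangle|^2\le\langle T_k\zeta|\zeta\rangle\,\langle\lambda(b_k)\xi_m|\xi_m\rangle\le2^{m+3}\langle T_k\zeta|\zeta\rangle\to0\qquad(k\to\infty).
\]
The projection onto $\ker T$ thus annihilates each $\xi_m$ and must be zero. Hence, $w:=T^{1/2}$ is a measurable weight inverse.

For $y\in\ell^1(G)$, we have
\[
 \nu(w)^2|\tau(y)|^2\le\|\lambda(y)T\lambda(y)^\ast\|\le\|yb_k^{-1}y^\ast\|_{\cA}.
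\]
By density, this holds for all $y\in\cA$. With $y=b_k^{1/2}$, we get $4k\,\nu(w)^2\le1$ for all $k$, so that $\nu(w)=0$.
\end{proof}

\section{Singular weight inverses through Lie groups}

The construction just given uses the order of $\VN(G)$ and so is tied to $p=2$. If the obstruction lies in $G_0$, we can give a different one, which works for all $p$ and even produces finite measures.

\begin{lemma}\label{lie}
Let $G$ be an amenable locally compact group such that $G_0$ is not compact-by-nilpotent. Then there are a connected Lie group $H$, a continuous homomorphism $\iota:H\to G$, a normal subgroup $N$ of $H$, and one-parameter subgroups $x_t=\exp tX$ in $H$ and $y_s=\exp sY$ in $N$ such that:
\begin{items}
\item $\{\iota(y_s):s\in\R\}$ is not relatively compact;
\item for each $\varepsilon>0$, every element of $N$ is a product of at most six elements $(y_sx_ty_s^{-1}x_t^{-1})^{\pm1}$ with $s\in\R$ and $|t|<\varepsilon$.
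\end{items}
\end{lemma}

\begin{proof}
By Iwasawa's local splitting theorem (\cite{Iwa}, \cite{HM}), there is a compact normal subgroup $K$ of $G_0$ such that $L:=G_0/K$ is a Lie group and the universal covering map $\tilde L\to L$ lifts to a continuous homomorphism $\tilde L\to G_0$. Let $\mathfrak l$ be the Lie algebra of $L$, with radical $\mathfrak r$, nilradical $\mathfrak n$, and Levi subalgebra $\mathfrak s$. Since $L$ is amenable, $\mathfrak s$ is compact (\cite{Pie}).

Assume that $\ad X|_{\mathfrak n}$ is nilpotent for all $X\in\mathfrak l$. As $[\mathfrak l,\mathfrak r]\subset\mathfrak n$, Engel's theorem gives $\mathfrak r=\mathfrak n$. The elements of $\mathfrak s$ act semisimply on $\mathfrak n$ and hence trivially. So, $\mathfrak s$ is an ideal, and $L$ and $G_0$ are compact-by-nilpotent, a contradiction.

Thus, some $\ad X$ has a non-zero complex eigenvalue on $\mathfrak n$. Let $\mathfrak n^j$ be the last term of the lower central series of $\mathfrak n$ on which it has such an eigenvalue $\alpha$. Let $Y+iY'\in\mathfrak n^j_{\mathbb C}$ be an eigenvector, with $Y'=0$ if $\alpha$ is real. Then $Z:=[Y,Y']\in\mathfrak n^{j+1}$ satisfies $[X,Z]=(\alpha+\bar\alpha)Z$, so that $[X,Z]=0$ by the choice of $j$. Consequently, $\ad X$ multiplies $[Z,Y+iY']\in\mathfrak n^{j+1}_{\mathbb C}$ by $\alpha$, and this bracket vanishes as well. Hence, $\mathfrak m:=\operatorname{span}\{Y,Y',Z\}$ is an abelian or a Heisenberg algebra, and it is an ideal in $\mathfrak h:=\R X+\mathfrak m$. Let $H$ be the simply connected group with Lie algebra $\mathfrak h$, let $N:=\exp\mathfrak m$, and let $\iota$ be the composition $H\to\tilde L\to G_0$.

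On $\mathfrak l$, the operator $\ad Y$ is nilpotent and non-zero, so that $s\mapsto e^{s\ad Y}$ is unbounded. This proves (i).

Modulo $\exp\R Z$, the commutator $c(s,t):=y_sx_ty_s^{-1}x_t^{-1}$ equals $\exp(sY_t)$, where $Y_t:=Y-e^{t\ad X}Y$. If $\alpha$ is real, then $N=\{c(s,t):s\in\R\}$ for each $t\neq0$. Otherwise, for small $t\ne0$, the operator $e^{t\ad X}$ has no real eigenvalue on $\operatorname{span}\{Y,Y'\}$, so that $Y_t$ and $Y_{2t}=(1+e^{t\ad X})Y_t$ form a basis of this plane. Every element of $N$ is then the product of some $c(s_1,t)c(s_2,2t)$ with the commutator of some $c(s_3,t)$ and $c(s_4,2t)$. This proves (ii).
\end{proof}

We fix these data. Convolution is written as juxtaposition, group elements are identified with point masses, and $\hG\mu$ denotes the image of $\mu\in M(H)$ under the diagonal map. Measures on $H$ and $H\times H$ act on $L^p(G)$ and $L^p(G\times G)$ through $\iota$. We write $\|\cdot\|_{(p)}$ for the resulting operator norms. Our weight inverse will be a product of two factors.

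The first factor is smoothing. Let $X_1,\ldots,X_d$ be a basis of the Lie algebra of $H$, viewed as distributions supported at $e$. The heat kernel $h_t$ of $\sum_iX_i^2$ consists of probability densities, and $\|X_ih_t\|_1\le Ct^{-1/2}e^{Ct}$ for some $C$ (\cite[Chapter III]{Rob}). Fix $\gamma>C$, and put
\[
 D:=\gamma-\sum_iX_i^2\qquad\text{and}\qquad r:=\int_0^\infty e^{-\gamma t}h_t\,dt .
\]
Then $r$ and all $X_ir$ lie in $L^1(H)$. In any representation, $r$ preserves the smooth vectors and acts on them as the inverse of $D$. We have $\hG D=D\otimes1+1\otimes D-\gamma-2\sum_iX_i\otimes X_i$. Calculating on the smooth vectors of the regular representation of $H\times H$, we obtain
\begin{equation}\label{O0}
 r\otimes r=(\hG r)\Omega_0,\quad\text{where}\quad\Omega_0:=1\otimes r+r\otimes1-\gamma\,r\otimes r-2\sum_iX_ir\otimes X_ir .
\end{equation}

The second factor is a function of $Y$. If $\varphi\in B(\R)$ is the Fourier--Stieltjes transform of a measure $\kappa$, let $\varphi(Y):=\int y_s\,d\kappa(s)$. This defines a contractive homomorphism $B(\R)\to M(H)$, and $\varphi(Y)$ has total mass $\varphi(0)$. For $\varphi\in\mathcal C_c^\infty(\R)$, the norm of $\varphi(\cdot/\delta)$ in $B(\R)$ is independent of $\delta>0$, and
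\begin{equation}\label{flat}
 \|\varphi(Y/\delta)(y_s-1)\|\to0\qquad(\delta\to0,\ s\in\R).
\end{equation}
By Lemma \ref{lie}(i), no non-zero vector of $L^q(G)$ is fixed by all $y_s$. So, the ranges of the operators $y_s-1$ span a dense subspace of $L^p(G)$, and (\ref{flat}) shows that
\begin{equation}\label{strong}
 \varphi(Y/\delta)\to0\quad\text{strongly on }L^p(G)\qquad(\delta\to0).
\end{equation}

Fix $\chi\in\mathcal C_c^\infty(\R)$ with $0\le\chi\le1$, with $\chi=1$ on $[-1,1]$, and with support in $[-2,2]$. The next lemma is a form of the Mautner phenomenon (see \cite{Moo}).

\begin{lemma}\label{maut}
Let $p\in(1,\infty)$, let $\delta'>0$, and let $P:=\chi(Y/\delta')$. Then
\[
 \lim_{\delta\to0}\bigl\|\hG(\chi(Y/\delta))\,\Omega_0\,(1-P\otimes P)\bigr\|_{(p)}=0 .
\]
\end{lemma}

\begin{proof}
The measures in question are bounded in $M(H\times H)$. By the Riesz--Thorin theorem, it is thus enough to treat $p=2$. Fix a sequence $\delta_i\to0$, put $Q_i:=\hG(\chi(Y/\delta_i))$, and consider the closed right ideal
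\[
 J:=\{\mu\in M(H\times H):\|Q_i\mu\|_{(2)}\to0\}.
\]
By (\ref{flat}), it contains $y_s\otimes y_s-1$ for all $s$. We claim that
\begin{equation}\label{claim}
 ((n-1)f)\otimes1\in J\qquad(n\in N,\ f\in L^1(H)).
\end{equation}

Assume that this fails for some $\mu=((n-1)f)\otimes1$. Then there are unit vectors $\zeta_i\in L^2(G\times G)$ and a free ultrafilter along which $\|\mu^\ast Q_i^\ast\zeta_i\|_2$ has a positive limit. Let $\xi$ be the vector $(Q_i^\ast\zeta_i)_i$ in the corresponding Hilbert space ultrapower. On this space, $M(H)\otimes1$ induces a $^\ast$-representation $\pi$ of $M(H)$, and $y_s\otimes y_s$ induces a unitary $u_s$. We have $\pi((n-1)f)^\ast\xi\neq0$ and $u_s\xi=\xi$, and conjugation by $u_s$ implements conjugation by $y_s$ on $\pi(M(H))$.

The essential subspace of $\pi(L^1(H))$ reduces $\pi$ and all $u_s$. Let $\xi'$ be the component of $\xi$ in this subspace, and put $d(h):=\|\pi(h)\xi'-\xi'\|$ for $h\in H$. This function is continuous, subadditive, symmetric, and invariant under conjugation by each $y_s$. By Lemma \ref{lie}(ii), we have $d\le12\sup_{|t|<\varepsilon}d(x_t)$ on $N$ for every $\varepsilon>0$, so that $d$ vanishes on $N$. Hence,
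\[
 \pi((n-1)f)^\ast\xi=\pi(f)^\ast(\pi(n^{-1})-1)\xi'=0 .
\]
This contradiction proves (\ref{claim}).

For $f,f'\in L^1(H)$ and $n\in N$, we have $f(n-1)f'=\int f(h)(hnh^{-1}-1)hf'\,dh$ as a Bochner integral in $L^1(H)$. Since $N$ is normal, letting $f'$ run through an approximate identity shows that $(f(n-1))\otimes1\in J$. Furthermore,
\[
 f\otimes(y_t-1)=(y_t\otimes y_t-1)\bigl((y_{-t}f)\otimes1\bigr)+((y_{-t}-1)f)\otimes1\in J .
\]
It follows that
\[
 (f\otimes1)(y_s\otimes y_t-1)=(f(y_s-1))\otimes y_t+f\otimes(y_t-1)\in J\qquad(s,t\in\R).
\]
All of this remains true with the two tensor factors interchanged. As $J$ is a right ideal, we also have
\[
 (f\otimes f')(y_s\otimes y_t-1)=(f(y_s-1))\otimes(f'y_t)+f\otimes(f'(y_t-1))\in J .
\]
In view of (\ref{O0}), we conclude that $\Omega_0(1-y_s\otimes y_t)\in J$ for all $s,t\in\R$. Finally, $P=\int y_s\,d\kappa(s)$ with $\kappa(\R)=1$. Integrating with respect to $\kappa\otimes\kappa$ and using dominated convergence, we obtain $\Omega_0(1-P\otimes P)\in J$.
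\end{proof}

\begin{theorem}\label{necp}
Let $G$ be an amenable locally compact group such that $G_0$ is not compact-by-nilpotent, and let $p\in(1,\infty)$. Then there is $\mu\in M(G)$ such that $\lambda_p(\mu)$ is a singular measurable weight inverse.
\end{theorem}

\begin{proof}
Let $\delta_0:=1$, and write $\chi_n:=\chi(\cdot/\delta_n)$ and $P_n:=\chi_n(Y)$. By Lemma \ref{maut}, we can choose $0<\delta_{n+1}\le\delta_n/2$ inductively such that
\begin{equation}\label{choice}
 \|(\hG P_{n+1})\Omega_0(1-P_n\otimes P_n)\|_{(p)}\le4^{-n}.
\end{equation}
Note that $\chi_n\chi_m=\chi_m$ for $n<m$. With $\tilde\chi_n:=\chi_n/(1+\chi_n)$, induction on $m$ gives
\[
 \rho_m:=\prod_{n<m}(1+\chi_n)=1+\sum_{n<m}2^n\chi_n\qquad\text{and}\qquad\rho_m^{-1}=1-\sum_{n<m}2^{-n}\tilde\chi_n .
\]
The $\tilde\chi_n$ are dilates of a single function in $\mathcal C_c^\infty(\R)$. Hence, $\rho_m^{-1}$ converges in $B(\R)$ to a function $\varphi$ with $\varphi(0)=0$. The same formulas for the sequence $(\chi_n)_{n\ge m}$ show that
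\[
 \varphi\rho_m=1-\sum_{n\ge m}2^{m-n}\tilde\chi_n .
\]
In particular, $(\varphi\rho_m)_m$ is bounded in $B(\R)$. Put $v:=\varphi(Y)$. By (\ref{strong}),
\begin{equation}\label{unit}
 v\rho_m(Y)=\rho_m(Y)v\to1\quad\text{strongly on }L^p(G).
\end{equation}
Since $\chi_m\rho_m=2^m\chi_m$, we also have $\|P_mv\|=2^{-m}\|P_mv\rho_m(Y)\|=O(2^{-m})$.

Let $\Sigma:=\Omega_0(v\otimes v)$. By (\ref{choice}),
\begin{equation}\label{decay}
 \|(\hG P_{n+1})\Sigma\|_{(p)}\le4^{-n}\|v\|^2+\|(\hG P_{n+1})\Omega_0(P_nv\otimes P_nv)\|=O(4^{-n}).
\end{equation}
Consequently,
\[
 \Omega:=\lim_m\hG(\rho_m(Y))\Sigma=\Sigma+\sum_{n=0}^\infty2^n(\hG P_n)\Sigma
\]
exists in the norm of $\PM_p(G\times G)$. Let $w\in\PM_p(G)$ be the operator given by $rv$. From (\ref{unit}) and (\ref{O0}), we obtain
\[
 (\hG w)\Omega=\lim_m(\hG r)\,\hG(v\rho_m(Y))\,\Sigma=(\hG r)\Omega_0(v\otimes v)=w\otimes w .
\]

By (\ref{unit}), $v$ satisfies Definition \ref{def}(a). So does $r$: we have $f=(fD)r=r(Df)$ for $f\in\mathcal C_c^\infty(H)$, and $f$ may run through a bounded approximate identity for $L^1(H)$. Hence, the product $w$ satisfies (a) as well, and a positive multiple of $w$ is a measurable weight inverse. It is given by a measure of total mass zero, so it is singular by (\ref{mult}).
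\end{proof}

The operators in Theorem \ref{necp} belong to $\mathcal M(\PF_p(G))$. So, even among multipliers, the norm density demanded in \cite{ORS} cannot be relaxed to weak$^\ast$ density. The gap between the rates $4^{-n}$ and $2^n$ in the proof has a further consequence.

\begin{proposition}\label{axb}
Let $G$ be the $ax+b$ group. Then there is a measurable weight inverse $\omega^{-1}\in\VN(G)$ such that the products in $A_2(G,\omega)$ do not span a dense subspace. In particular, $A_2(G,\omega)$ has no approximate identity, bounded or not. Moreover, the operator $\Omega$ associated with $\omega^{-1}$ satisfies $\ker\Omega^\ast\neq\{0\}$.
\end{proposition}

\begin{proof}
Carry out the preceding construction with $p=2$, $H=G$, $\iota=\mathrm{id}$, and $[X,Y]=Y$. We now view $Y$ as the self-adjoint operator on $L^2(G)$ whose functional calculus extends the one above. It is affiliated with $\VN(G)$ and injective, and $x_tYx_t^{-1}=e^tY$. On $\R\setminus\{0\}$, define
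\[
 \sigma:=1+\sum_{n\ge0}3^n\chi_n\qquad\text{and}\qquad\beta:=\frac1{\sigma\varphi}=\frac{1+\sum_n2^n\chi_n}{1+\sum_n3^n\chi_n}.
\]
Then $0<\beta\le1$, and $\beta(t)\le4(2/3)^n$ for $0<|t|\le\delta_n$. Put $b:=\beta(Y)$. By (\ref{decay}), the series $\Omega':=\Sigma+\sum_n3^n(\hG P_n)\Sigma$ converges in norm. The partial sums of $\sigma$, divided by $\sigma$, tend to $1$ boundedly and pointwise. As $wb=r\,(1/\sigma)(Y)$, it follows as before that
\[
 w\otimes w=\hG(wb)\Omega'.
\]

Choose a compact interval $I\subset\R\setminus\{0\}$ with $E:=1_I(Y)\ne0$. Choose $t_n$ such that the intervals $I_n:=e^{-t_n}I$ are pairwise disjoint and $I_n\subset[-\delta_n,\delta_n]$. Then $x_{t_n}Ex_{t_n}^{-1}=1_{I_n}(Y)$. Define
\[
 k:=\sum_{n\ge0}(3/4)^nx_{t_n}E,\qquad c:=(b^2+kk^\ast)^{1/2},\qquad z_n:=(4/3)^nEx_{t_n}^{-1}.
\]
We have $z_nk=E$ and $\|z_nb\|\le4(8/9)^n$. The sequence $(z_nc)_n$ is therefore bounded; let $z\in\VN(G)$ be a weak$^\ast$ cluster point. By Douglas' lemma, $b=cu$ and $k=cu'$ for some $u,u'\in\VN(G)$. Then $zu=0$ and $zu'=E$, so that $z\neq0$.

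Since $b$ is injective, so is $c$, and $wc$ satisfies Definition \ref{def}(a). Furthermore,
\[
 wc\otimes wc=\hG(wc)\Omega'',\qquad\text{where }\Omega'':=(\hG u)\Omega'(c\otimes c).
\]
For small $\varepsilon>0$, the operator $\omega^{-1}:=\varepsilon wc$ is thus a measurable weight inverse with $\Omega=\varepsilon\Omega''$. We have $(\hG z)\Omega=0$, so that $\ker\Omega^\ast\ne\{0\}$. By (\ref{prod}), the non-zero functional $\omega^{-1}f\mapsto\langle z,f\rangle$ vanishes on all products.
\end{proof}

The last assertion of Proposition \ref{axb} answers \cite[Question 6.2(i)]{GT}, which asks whether $\Omega^\ast$ is always injective.

\section{A Leptin--Herz theorem for measurable weights}

We can now assemble our results.

\begin{theorem}\label{main}
For a locally compact group $G$, consider the following statements:
\begin{items}
\item $G$ is an amenable Steinhaus group;
\item $A_p(G,\omega)$ has a bounded approximate identity for all $p\in(1,\infty)$ and all measurable weight inverses $\omega^{-1}\in\PM_p(G)$;
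\item $A_2(G,\omega)$ has a bounded approximate identity for all measurable weight inverses $\omega^{-1}\in\VN(G)$;
\item there is $p\in(1,\infty)$ such that $A_p(G,\omega)$ has a bounded approximate identity for all measurable weight inverses $\omega^{-1}\in\PM_p(G)$;
\item $G$ is amenable, and $G_0$ is compact-by-nilpotent.
\end{items}
Each statement implies the next. If $G$ is metrizable, then {\rm(i)}, {\rm(ii)}, and {\rm(iii)} are equivalent. If $G$ is compact-by-Lie, in particular if it is a Lie group or almost connected, then all five are equivalent.
\end{theorem}

\begin{proof}
(i) $\Longrightarrow$ (ii) follows from Theorems \ref{suff} and \ref{bound}, and (ii) $\Longrightarrow$ (iii) $\Longrightarrow$ (iv) are obvious.

(iv) $\Longrightarrow$ (v): Theorem \ref{bound}, applied to $\omega^{-1}=1$, shows that $G$ is amenable. By the same theorem, $\PM_p(G)$ contains no singular measurable weight inverse. So, $G_0$ is compact-by-nilpotent by Theorem \ref{necp}.

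If $G$ is metrizable and satisfies (iii), then it is amenable by what we just saw, and it is a Steinhaus group by Theorems \ref{bound} and \ref{nec}. If $G$ is compact-by-Lie, then (v) $\Longrightarrow$ (i) holds by Corollary \ref{cor}.
\end{proof}

\begin{remarks}
\begin{enumerate}
\item For a Steinhaus group, \cite[Theorem 4.6]{ORS} thus holds in full for measurable weight inverses: the group is amenable if and only if one, or equivalently each, of the algebras $A_p(G,\omega)$ has a bounded approximate identity. This applies to the Heisenberg groups and to $\R\rtimes\mathbb Z$. For the $ax+b$ group and for the Euclidean motion group of the plane, that statement fails for every $p$.
\item In general, (v) does not imply (iii), as $\mathbb Q_\ell\rtimes\mathbb Z_\ell^\times$ shows.
\item For groups that are not compact-by-Lie, two questions are left open: whether (iii) implies (i) without metrizability, and whether (iv) implies (iii).
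\end{enumerate}
\end{remarks}

\end{document}
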